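\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Tubes of constant anisotropic mean curvature]{Periodicity and uniqueness of tubes of constant anisotropic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the surfaces of nonzero constant anisotropic mean curvature in $\R^3$ that meet every plane of a parallel family transversally in a Jordan curve. The Wulff shape is any smooth, positively curved convex body. No symmetry and no condition at infinity are assumed. Every such surface is periodic and is determined, up to a translation, by its flux, which ranges over the nonzero points of the projection body of the Wulff shape.
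\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53A10, 35J62, 35B06, 52A39}

\section{Introduction}

We study oriented immersed surfaces $X:\Sigma\to\R^3$ that solve
\begin{equation}\label{camc}
\tr S=2,\qquad\text{where } d(\xi\circ\nu)=dX\circ S .
\end{equation}
Here $\nu$ is the unit normal, $\xi=\nabla F$, and $F$ is the support function of a convex body $W$, the Wulff shape. Our only assumption on $W$ is that $\partial W$ is smooth and has positive Gauss curvature.

Equation \eqref{camc} describes equilibria of the energy $\int F(\nu)\,dA$ at fixed volume. Any other nonzero value of the anisotropic mean curvature $\tr S$ is brought to $2$ by a homothety. The simplest solutions are $\partial W$ and the \emph{cylinders} $\partial(\frac12W+\R v)$, $v\neq0$. When $W$ is the unit ball, Korevaar, Kusner and Solomon obtained the following classification.

\begin{theorem}\cite{KKS}\label{thKKS}
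A connected, properly embedded surface with nonzero constant mean curvature, finite topology and two ends is a round cylinder or a Delaunay unduloid.
\end{theorem}

Their proof uses Alexandrov reflection to get rotational symmetry, and then periodicity comes from an ordinary differential equation. For a general $W$ neither step is available. This leads to the question treated here: must a solution of \eqref{camc} with two ends still be periodic, and what are all such solutions?

For closed surfaces the lack of symmetry has been overcome: the theorems of Alexandrov and Hopf hold for every $W$, by \cite{HLMG} and \cite{KP4}. For complete surfaces less is known. G\'alvez, Mira and Tassi \cite{GMT} proved that a complete solution with Gauss image in a closed hemisphere is a cylinder. They also excluded properly embedded solutions of finite topology with one end, when $W$ has three independent mirror planes. Koiso and Palmer \cite{KP1,KP2} classified the solutions of revolution when $W$ has the same axis of revolution, and extended the construction to Wulff shapes with homothetic horizontal sections \cite{KP3}. In those works the shape of the sections is prescribed, so the equation is again an ordinary one.

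We answer the question, for every $W$, under a hypothesis on plane sections of the kind used by Nitsche \cite{N} to characterize the catenoid. A connected solution of \eqref{camc} without boundary is called a \emph{tube} if, for some unit vector $e$,
\begin{itemize}
\item the function $X\cdot e$ is proper and has no critical points,
\item the closed plane curves $\{X\cdot e=\text{const}\}$ have rotation index $\pm1$.
\end{itemize}
A tube is an annulus. A properly embedded solution is a tube exactly when every plane orthogonal to some $e$ meets it transversally in a Jordan curve. For instance, every solution that is a graph $r=r(\theta,z)$ in cylindrical coordinates is a tube.

By \eqref{camc} the form $(\xi-X)\times dX$ is closed, where we write $\xi$ for $\xi\circ\nu$. The \emph{flux} of an annulus is
\begin{equation}\label{flux}
\Phi=2\oint(\xi-X)\times dX ,
\end{equation}
the integral being taken over a generator of the homology, so that $\Phi$ is defined up to sign. We write $h_K$, $\sigma_K$ and $|K|$ for the support function, the surface area measure on $\Sp^2$ and the volume of a convex body $K$. The \emph{projection body} $\Pi W$ is the origin-symmetric convex body with
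\[
h_{\Pi W}(v)=\int_{\Sp^2}(v\cdot\nu)^+\,d\sigma_W(\nu).
\]

\begin{theorem}\label{thmain}
For every Wulff shape $W$ the following statements hold.

$(i)$ Every tube is properly embedded and invariant under a nonzero translation.

$(ii)$ Two tubes differ by a translation if and only if their fluxes agree up to sign.

$(iii)$ The fluxes of tubes are exactly the points of $\Pi W\setminus\{0\}$. A tube is a cylinder if and only if its flux lies on $\partial\Pi W$.
\end{theorem}

\noindent\textbf{Remark 1.} We assume no bound on the curvature, on the size of the sections, or on the angle between $\nu$ and $e$. In $(ii)$ the two tubes may have different vectors $e$.
\medskip

The tubes that are not cylinders have a simple description. Let $K$ be a convex body with interior points, and let $P,Q\in\partial K$. Let $C_P,C_Q\subset\Sp^2$ be the sets of outer unit normals at $P$ and $Q$, and put $B=\Sp^2\setminus(C_P\cup C_Q)$. We call $K$ a \emph{spindle} with tips $P,Q$ and flux $\Phi\ne0$ if
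\begin{equation}\label{spindle}
\sigma_K=\sigma_W|_B,\qquad \int_{C_Q}\nu\,d\sigma_W=\Phi=-\int_{C_P}\nu\,d\sigma_W .
\end{equation}

\begin{theorem}\label{thshape}
Let $\Sigma$ be a tube with flux $\Phi$ that is not a cylinder. Then there is a strictly convex spindle $K$ with flux $\Phi$ such that $\Sigma$ is the union of the translates, by the integer multiples of $Q-P$, of
\[
\Sigma^+=\tfrac12(\xi+\nabla h_K)(\overline B)\qquad\text{and}\qquad
\Sigma^-=Q+\tfrac12(\xi-\nabla h_K)(B).
\]
Every plane orthogonal to $\Phi$ meets $\Sigma$ transversally in a Jordan curve.
\end{theorem}

\noindent\textbf{Remark 2.} For the ball, this is Bonnet's classical relation between unduloids and rotational surfaces of Gauss curvature one with two conical points. Such conical points, and the reflection across them, are studied in \cite{GHM}. For Wulff shapes of revolution, compare the self-duality of the Delaunay curves in \cite{KP2}. The content of Theorem \ref{thshape} is that conical points must occur even when there is no symmetry to produce them.
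\medskip

Sections 2 to 6 contain the proofs. We pass to the parallel surface $2X-\xi$ and take a partial Legendre transform, a standard device for Monge--Amp\`ere equations (see for instance \cite{HTW}). This gives a scalar equation on $\Sp^1\times\R$ whose conserved quantities are the components of $\Phi$. The main step is Proposition \ref{proptwo}, where these conservation laws yield a maximum principle for a function of two heights. For other uses of two-point functions in surface theory see \cite{Br}. Coordinates formed by an angle and its conjugate function, and a quadratic form like the one in Lemma \ref{lemform}, also appear in the work of Parise and Zhu \cite{PZ} on free boundary minimal annuli. For Serrin's overdetermined problem in the plane, the corresponding classification of bands is due to Hauswirth and Mira \cite{HM}.

In Section 7 we derive two consequences. The first concerns a single end.

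\begin{corollary}\label{corend}
Let $\Sigma\cong\Sp^1\times[0,\infty)$ be a properly embedded solution of \eqref{camc} with flux $\Phi$. Suppose that, for a unit vector $e$, we have $X\cdot e\to+\infty$ along the end and $\sup|\nu\cdot e|<1$. Then $\Phi\in\Pi W\setminus\{0\}$. Moreover, for every divergent sequence $p_k\in\Sigma$, a subsequence of $\Sigma-p_k$ converges smoothly on compact sets to a tube with flux $\Phi$.
\end{corollary}

In the second, nothing is assumed about the genus.

\begin{corollary}\label{corper}
Let $\Sigma$ be a connected, properly embedded solution of \eqref{camc}, invariant under a translation $v\neq0$, with compact quotient. Then $\Sigma$ is a tube in each of the following cases:

$(i)$ the Gauss map of $\Sigma$ omits a pair of antipodal points;

$(ii)$ $W$ has two distinct mirror planes parallel to $v$.
\end{corollary}

\noindent\textbf{Remark 3.} For immersed annuli the hypothesis on the sections cannot be dropped, even for the ball, as the nonperiodic bubbletons of \cite{SW} show. We do not prove that every properly embedded annulus solving \eqref{camc} is a tube. The full analogue of Theorem \ref{thKKS}, with no transversality assumption, therefore remains open.

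\section{Reducing to a scalar equation}

We first recall some local facts from \cite{HW}. Let $w\not\equiv0$ solve a linear homogeneous elliptic equation of second order, with smooth coefficients, on a connected surface. Suppose that $w$ and $dw$ vanish at a point. Then, in suitable coordinates, the first nonzero Taylor term of $w$ is a harmonic polynomial of degree $k\ge2$, and the zero set cuts a neighbourhood of the point into $2k$ sectors of alternating sign. In particular such points are isolated, which gives unique continuation and uniqueness in the Cauchy problem. A \emph{nodal domain} is a component of $\{w\ne0\}$. On the sphere or on an annulus, the Jordan curve theorem gives:
\begin{itemize}
\item[(N)] if the $k$ positive sectors lie in one nodal domain, then the $k$ negative sectors lie in $k$ different ones. In any case there are at least three nodal domains.
\end{itemize}

Choose positively oriented coordinates with $e=e_3$. For $\theta\in\Sp^1=\R/2\pi\mathbb Z$ and $V\in\R$ put
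\[
n=(\cos\theta,\sin\theta,0),\qquad\tau=(-\sin\theta,\cos\theta,0),\qquad N=n-Ve_3 .
\]
Through $\nu=N/|N|$, the pair $(\theta,V)$ parametrizes $\Sp^2\setminus\{\pm e_3\}$. A vector $u\perp N$ is determined by $[u]=(u\cdot\tau,u\cdot e_3)^T$, and $u\times u'=\det([u],[u'])N$ for two such vectors. Let $H(\theta,V)$ be the matrix of the form $D^2F(N)$ on the vectors $\tau,e_3$. It is positive definite, and
\[
[d\xi]=H\,(d\theta,-dV)^T .
\]
Hence, with $m=\det H$,
\begin{equation}\label{measure}
\nu\,d\sigma_W=N\,m(\theta,V)\,d\theta\,dV .
\end{equation}
The area element of $\Sp^2$ is $|N|^{-3}d\theta\,dV$, so $0<m\le C(1+V^2)^{-2}$. Thus
\[
M(\theta,V)=\int_{-\infty}^Vm(\theta,r)\,dr,\qquad T(\theta,V)=\int_{-\infty}^Vr\,m(\theta,r)\,dr
\]
are smooth and bounded. Let $L=\partial_\theta^2+1$. We call the elements of its kernel \emph{first harmonics}. Our scalar equation is
\begin{equation}\label{eq}
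L\phi+\partial_s\big(M(\theta,\phi_s)\big)=0\qquad\text{on }\Sp^1\times\R .
\end{equation}
To a smooth function $\phi(\theta,s)$ we associate
\begin{equation}\label{param}
V=\phi_s,\qquad Z=\phi\,n+\phi_\theta\,\tau+s\,e_3,\qquad X=\tfrac12\big(Z+\xi(N)\big).
\end{equation}
Translating $Z$ amounts to shifting $s$ and adding a first harmonic to $\phi$.

\begin{proposition}\label{propred}
Every tube has a parametrization \eqref{param}, with $\phi$ a smooth solution of \eqref{eq}. Conversely, if $\phi$ solves \eqref{eq}, then $X$ satisfies \eqref{camc}, with normal $N/|N|$, wherever it is an immersion.
\end{proposition}

\begin{proof}
For any $\phi$ we have $Z_\theta=(L\phi)\tau$ and $Z_s=Vn+V_\theta\tau+e_3$. So $N\cdot dZ=N\cdot dX=0$, and
\begin{equation}\label{areas}
Z_\theta\times Z_s=(L\phi)\,N,\qquad\xi_\theta\times\xi_s=-mV_s\,N .
\end{equation}
Where $X$ is an immersion, $dZ=dX\circ(2-S)$. Hence \eqref{eq} says that $\det(2-S)=\det S$, which is \eqref{camc}.

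It remains to find the coordinates on a tube. Since $\nu\neq\pm e_3$, the functions $\theta$ and $V$ are defined on $\Sigma$. Put $Z=2X-\xi$ and $s=Z\cdot e_3$. In the coframe $\omega=[dX]$ we have $(d\theta,-dV)^T=G\omega$, where $G$ is symmetric because $dN\cdot dX$ is. The matrix of $S$ is $HG$, and \eqref{camc} gives
\[
[dZ]=(2-HG)\,\omega=(\adj G)(\adj H)\,\omega .
\]
Write one-forms as row vectors in this coframe. Then $d\theta=(G_{11},G_{12})$, and the second row above reads
\[
ds=J\,d\theta,\qquad\text{where } J(p_1,p_2)=(-p_2,p_1)\adj H .
\]
Since $p\wedge Jp=(pHp^T)\,\omega_1\wedge\omega_2$, the identity $d(J^{-1}ds)=0$ is a linear elliptic equation for $s$ with no term of order zero.

As $\xi$ is bounded, $s$ tends to $\pm\infty$ at the two ends. By the maximum principle, every component of $\{s>c\}$ or of $\{s<c\}$ contains a neighbourhood of the corresponding end. So both sets are connected, and by (N) the function $s$ has no critical points. Therefore $d\theta\wedge ds\ne0$ everywhere. The level sets of $s$ are circles homologous to the horizontal sections, so $\theta$ has degree $\pm1$ on them. Hence $(\theta,s):\Sigma\to\Sp^1\times\R$ is a diffeomorphism.

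Finally let $\phi=Z\cdot n$. From $N\cdot dZ=0$ we get $d\phi=(Z\cdot\tau)\,d\theta+V\,ds$, which is \eqref{param}.
\end{proof}

For functions on $\Sp^1$ put $\langle f,f'\rangle=\int fLf'\,d\theta$. Wirtinger's inequality states that
\begin{equation}\label{wirt}
\langle f,f\rangle\le\frac1{2\pi}\Big(\int f\,d\theta\Big)^2,
\end{equation}
with equality only if $f$ is a constant plus a first harmonic. So this form is not positive definite on any plane, and
\begin{equation}\label{rcs}
\langle f,f'\rangle^2\ge\langle f,f\rangle\langle f',f'\rangle\qquad\text{if }\langle f,f\rangle>0 .
\end{equation}
For a solution of \eqref{eq} we define
\[
A(s)=\tfrac12\langle\phi(\cdot,s),\phi(\cdot,s)\rangle,\qquad a(s)=\int\phi(\theta,s)\,d\theta .
\]
Thus $A(s)$ is the signed area enclosed by the plane curve $Z(\cdot,s)$. We abbreviate $\phi(\cdot,s)$ to $\phi(s)$ and $M(\cdot,V(\cdot,s))$ to $M(s)$, and similarly for $V$ and $T$. Let $R_s\subset\Sp^2$ consist of $e_3$ and the directions of the vectors $n(\theta)-re_3$ with $r<V(\theta,s)$.

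\begin{lemma}\label{lemflux}
For a solution of \eqref{eq}, the integral \eqref{flux} over $\Sp^1\times\{s\}$ equals
\begin{equation}\label{flux2}
\Phi=\int_{R_s}\nu\,d\sigma_W-A(s)e_3=\int M(s)\,n\,d\theta-\Big(A(s)+\int T(s)\,d\theta\Big)e_3 ,
\end{equation}
and does not depend on $s$.
\end{lemma}

\begin{proof}
Integration by parts gives $\Phi=\frac12\oint\xi\times d\xi-\frac12\oint Z\times dZ$. Now \eqref{flux2} follows from Stokes' theorem and \eqref{measure}. By \eqref{eq},
\[
\frac d{ds}\int M\,n\,d\theta=-\int(L\phi)\,n\,d\theta=0,\qquad
\frac d{ds}\int T\,d\theta=-\int\phi_sL\phi\,d\theta=-A' .\qedhere
\]
\end{proof}

\section{Symmetry and periodicity}

Until the end of Section 5, $\phi$ is any smooth solution of \eqref{eq}. We do not assume that $X$ is an immersion. For $s,t\in\R$ put $\mu=M(s)-M(t)$. By Lemma \ref{lemflux}, $\mu$ is orthogonal in $L^2(\Sp^1)$ to the first harmonics. On this orthogonal complement $L$ has an inverse of norm one. We define
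\[
g(s,t)=\frac12\int\mu\,L^{-1}\mu\,d\theta .
\]
The function $g$ is smooth, and it is bounded because $|g|\le\frac12\|\mu\|_2^2$.

\begin{proposition}\label{proptwo}
There is $c>0$ such that
\begin{equation}\label{gss}
\begin{aligned}
g_{ss}&\le3A(s)-A(t)-c\|\mu\|_2^2,\\
g_{tt}&\le3A(t)-A(s)-c\|\mu\|_2^2 .
\end{aligned}
\end{equation}
Moreover $g\ge0$ on $\R^2$ and $A\ge0$ on $\R$.
\end{proposition}

\begin{proof}
By \eqref{eq}, $\mu_s=-L\phi(s)$ and $\mu_t=L\phi(t)$. Hence $g_s=-\int\mu\,\phi(s)\,d\theta$, and
\[
g_{ss}=2A(s)-\int\mu\,V(s)\,d\theta,\qquad g_{st}=-\langle\phi(s),\phi(t)\rangle .
\]
Let $c=1/(2\sup m)$. For each $\theta$ we have $|V(s)-r|\ge2c\,|M(s)-M(\theta,r)|$, and therefore
\[
\mu\,V(s)-\big(T(s)-T(t)\big)=\int_{V(t)}^{V(s)}\big(V(s)-r\big)\,m(\theta,r)\,dr\ge c\mu^2 .
\]
By Lemma \ref{lemflux}, $\int(T(s)-T(t))\,d\theta=A(t)-A(s)$. This proves the first inequality in \eqref{gss}. The second follows because $g(s,t)=g(t,s)$.

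Thus $D^2g\le\Lambda-c\|\mu\|_2^2\,\mathrm{Id}$, where
\[
\Lambda=\begin{pmatrix}3A(s)-A(t)&-\langle\phi(s),\phi(t)\rangle\\-\langle\phi(s),\phi(t)\rangle&3A(t)-A(s)\end{pmatrix}.
\]
This matrix is never positive definite. Indeed, if its diagonal entries are positive, then so are $A(s)$ and $A(t)$, and \eqref{rcs} gives
\begin{align*}
\det\Lambda&\le\big(3A(s)-A(t)\big)\big(3A(t)-A(s)\big)-4A(s)A(t)\\
&=-3\big(A(s)-A(t)\big)^2 .
\end{align*}
So at every point $D^2g$ has an eigenvalue not larger than $-c\|\mu\|_2^2\le-2c|g|$.

Suppose that $g(z_0)=-\eta<0$ for some $z_0\in\R^2$, and take $0<\varepsilon<c\eta$. The function $g(z)+\varepsilon|z-z_0|^2$ attains its minimum. There $g\le-\eta$ and $D^2g\ge-2\varepsilon\,\mathrm{Id}$, a contradiction. Hence $g\ge0$. Since $g$ vanishes on the diagonal, $2A(s)=g_{ss}(s,s)\ge0$.
\end{proof}

We call $\phi$ \emph{cylindrical} if $\phi=(p+sw)\cdot n$ for two horizontal vectors $p,w$.

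\begin{proposition}\label{propsym}
Assume that $\phi$ is not cylindrical. Then $a$ has infinitely many zeros, all simple. At each zero $s_*$ the function $\phi(s_*)$ is a first harmonic, and
\begin{equation}\label{odd}
\phi(\theta,2s_*-s)=2\phi(\theta,s_*)-\phi(\theta,s).
\end{equation}
In particular $V$ is periodic in $s$.
\end{proposition}

\begin{proof}
Suppose that $a$ has no zeros on some interval $[s',\infty)$. Since $a=-\frac d{ds}\int M\,d\theta$ and $M$ is bounded, $|a|$ is integrable there. By Lemma \ref{lemflux} the function $A$ is bounded, and $0\le A\le a^2/4\pi$. So $A\le C|a|$, and $A$ is integrable on $[s',\infty)$. If $A(t)>0$ for some $t$, then \eqref{gss} gives $g_s(s,t)\to-\infty$ as $s\to\infty$, which is impossible. Hence $A\equiv0$. Now $g(\cdot,t)$ is concave and bounded on $\R$, so it is constant, and \eqref{gss} gives $\mu\equiv0$. Then $V_s=0$ and $L\phi=0$, so $\phi$ is cylindrical. This contradiction shows that $a$ has infinitely many zeros.

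Let $a(s_*)=0$. As $A(s_*)\ge0$, equality holds in \eqref{wirt}, and $\phi(s_*)$ is a first harmonic. Therefore $2\phi(\theta,s_*)-\phi(\theta,2s_*-s)$ solves \eqref{eq}, with the same Cauchy data as $\phi$ on $\{s=s_*\}$. The difference of two solutions satisfies a linear homogeneous elliptic equation, so \eqref{odd} follows.

Next,
\[
0\le A(s)=\tfrac12(s-s_*)^2\langle V(s_*),V(s_*)\rangle+O(|s-s_*|^3),
\]
so $\langle V(s_*),V(s_*)\rangle\ge0$. If $a'(s_*)=\int V(s_*)\,d\theta$ vanished, $V(s_*)$ would also be a first harmonic. Then $\phi$ would have the Cauchy data of a cylindrical solution, and would be cylindrical. So the zero is simple. Finally, $V$ is even about two different points, hence periodic.
\end{proof}

\section{Convexity and uniqueness}

In this section and the next, $\phi$ is not cylindrical. We fix consecutive zeros $s_0<s_1$ of $a$ with $a>0$ between them, and put $\Omega=\Sp^1\times(s_0,s_1)$. On $\partial\Omega$ we have $L\phi=0$, and hence $V_s=0$. With $m=m(\theta,V(\theta,s))$, let
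\[
I(\zeta)=\int_\Omega\big(m\zeta_s^2+\zeta_\theta^2-\zeta^2\big)\,d\theta\,ds .
\]

\begin{lemma}\label{lemform}
If $\zeta\in H^1(\Omega)$ and $\int_\Omega\zeta=0$, then $I(\zeta)\ge0$.
\end{lemma}

\begin{proof}
We may take $\zeta$ smooth on $\overline\Omega$. Put
\[
\alpha(s)=\frac1{a(s)}\int_{s_0}^s\!\int\zeta(\theta,t)\,d\theta\,dt,\qquad\psi=(\alpha\phi)_s .
\]
The zeros of $a$ are simple, so $\alpha$ is smooth on $[s_0,s_1]$. Also $\int(\zeta-\psi)\,d\theta=0$ for every $s$. We use $mV_s=-L\phi$ and integrate by parts in $s$. There are no boundary terms, and we get
\begin{align*}
\int_\Omega m\,\zeta_s\,\alpha V_s&=-\int\langle\zeta_s,\alpha\phi\rangle\,ds=\int\langle\zeta,\psi\rangle\,ds,\\
\int_\Omega m\,\alpha^2V_s^2&=-\int\alpha^2\langle\phi,\phi_{ss}\rangle\,ds=\int\big(\langle\psi,\psi\rangle-2A\alpha'^2\big)\,ds .
\end{align*}
Consequently
\[
I(\zeta)=\int_\Omega m(\zeta_s-\alpha V_s)^2+\int2A\alpha'^2\,ds-\int\langle\zeta-\psi,\zeta-\psi\rangle\,ds .
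\]
This is nonnegative by Proposition \ref{proptwo} and \eqref{wirt}.
\end{proof}

\begin{proposition}\label{propspindle}
We have $V_s<0$ in $\Omega$. The set $Z(\overline\Omega)$ bounds a strictly convex spindle $K$ with flux $\Phi$, whose tips are $P=Z(\cdot,s_0)$ and $Q=Z(\cdot,s_1)$. The image of $X$ is the union of the translates of $\Sigma^\pm$ described in Theorem \ref{thshape}.
\end{proposition}

\begin{proof}
Suppose that $V_s$ vanishes at a point of $\Omega$. Choose a first harmonic $\ell$ such that $w=V-\ell$ and $w_\theta$ also vanish there. Differentiating \eqref{eq} gives
\[
Lw+(mw_s)_s=0\quad\text{in }\Omega,\qquad w_s=0\quad\text{on }\partial\Omega .
\]
Moreover $w\not\equiv0$, because $\int mV_s\,d\theta=-a<0$. By (N), $w$ has three distinct nodal domains $D_1,D_2,D_3$. Testing the equation with $w\one_{D_i}$ gives $I(w\one_{D_i})=0$. Some nontrivial combination $\zeta$ of $w\one_{D_1}$ and $w\one_{D_2}$ has zero mean, and $I(\zeta)=0$. By Lemma \ref{lemform}, $\zeta$ minimizes $I$ among functions of zero mean. Hence $L\zeta+(m\zeta_s)_s$ is constant and $\zeta$ is smooth. Since $\zeta=0$ on $D_3$, the constant is zero, and unique continuation gives $\zeta\equiv0$. This is a contradiction. So $V_s<0$ and $L\phi>0$ in $\Omega$.

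It follows that
\[
K=\{x:\ s_0\le x_3\le s_1,\ x\cdot n(\theta)\le\phi(\theta,x_3)\text{ for all }\theta\}
\]
is convex, and that its section at height $s$ has support function $\phi(s)$ and boundary $Z(\cdot,s)$. The lowest and highest sections are the points $P$ and $Q$. We have
\begin{equation}\label{legendre}
h_K(n(\theta)-re_3)=\max_{s_0\le s\le s_1}\big(\phi(\theta,s)-rs\big).
\end{equation}
The maximum is attained at a single point. This point is $s_1$ when $r\le V(\theta,s_1)$, it is $s_0$ when $r\ge V(\theta,s_0)$, and it is interior otherwise. So $K$ is strictly convex, $C_Q=\overline{R_{s_1}}$ and $C_P=\Sp^2\setminus R_{s_0}$. The normal $N/|N|$ maps $\overline\Omega$ bijectively onto $\overline B$ and is a diffeomorphism on $\Omega$, and $Z=\nabla h_K(N)$. By \eqref{areas} and \eqref{eq}, $\sigma_K=\sigma_W|_B$. The other identities in \eqref{spindle} follow from \eqref{flux2}, because $A(s_0)=A(s_1)=0$ and $\int_{\Sp^2}\nu\,d\sigma_W=0$. Since $C_Q$ has positive measure and lies in an open hemisphere, $\Phi\ne0$.

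Finally, \eqref{odd} gives
\[
Z(\theta,2s_1-s)=2Q-Z(\theta,s),\qquad N(\theta,2s_1-s)=N(\theta,s),
\]
and the same with $s_0$ and $P$. So $X$ maps $\overline\Omega$ onto $\Sigma^+$ and the next open strip onto $\Sigma^-$. Shifting $s$ by $2(s_1-s_0)$ translates $X$ by $Q-P$.
\end{proof}

\begin{lemma}\label{lemunique}
Let $K$ be any spindle with flux $\Phi$. Then $\Phi/|\Phi|$ is interior to $C_Q$, $-\Phi/|\Phi|$ is interior to $C_P$, and $\Phi$ is interior to $\Pi W$. Every other spindle with flux $\Phi$ is a translate of $K$.
\end{lemma}

\begin{proof}
The sets $C_P,C_Q$ are spherically convex, have positive measure and lie in open hemispheres. With \eqref{spindle}, this gives the first two claims. It also gives $\Phi\cdot v<h_{\Pi W}(v)$ for all $v\ne0$, which is the third.

Let $K'$ be a spindle with flux $\Phi$ and tips $P',Q'$. We have $h_{K'}\ge Q'\cdot\nu$, with equality on $C_{Q'}$, and similarly for $P'$. The set $C_P\cap C_Q$ is orthogonal to $Q-P$, so it has measure zero, and the same holds for $K'$. Hence
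\[
\int h_{K'}\,d\sigma_K\le\int h_{K'}\,d\sigma_W-\Phi\cdot(Q'-P')=\int h_{K'}\,d\sigma_{K'}=3|K'| .
\]
By Minkowski's first inequality \cite[Theorem 7.2.1]{S}, the left side is at least $3|K|^{2/3}|K'|^{1/3}$, with equality only for homothetic bodies. Thus $|K|\le|K'|$, and by symmetry $|K|=|K'|$. So equality holds, and $K'$ is a translate of $K$.
\end{proof}

\section{Embeddedness}

Let $K$ be the spindle of Proposition \ref{propspindle}. Put $h=h_K$, $E=W+K$ and, for $y\in\R^3$,
\[
\delta_y(\nu)=F(\nu)-h(\nu)-y\cdot\nu .
\]
On each of the \emph{caps} $C_P,C_Q$, the function $\delta_y$ equals $F$ minus a linear function. Hence it is not linear on any open part of a cap. Also, the part of a cap where $\delta_y<0$ is spherically convex, so each cap meets at most one negative nodal domain. We call a nodal domain of $\delta_y$ on $\Sp^2$ \emph{free} if it is positive, or if it is negative and meets neither cap.

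We need some facts on mixed area measures \cite[Section 5.1]{S}. The measure $\sigma(f,E)$ is defined by linearity when $f$ is a difference of support functions. Its restriction to an open set depends only on the values of $f$ there. The form $\beta(f,f')=\int f\,d\sigma(f',E)$ is symmetric. For the support functions $h_1,h_2$ of two bodies with interior points, Minkowski's quadratic inequality states that
\begin{equation}\label{mink}
\beta(h_1,h_2)^2\ge\beta(h_1,h_1)\,\beta(h_2,h_2).
\end{equation}
Since $E$ has a unique normal at each boundary point, equality holds only if the two bodies are homothetic. This is a theorem of Schneider, see \cite[Section 7.6]{S} or \cite[Theorem 2.2]{SvH}.

\begin{lemma}\label{lemfree}
For every $y$, the function $\delta_y$ has at most one free nodal domain.
\end{lemma}

\begin{proof}
Let $D$ be a nodal domain, and extend all functions $1$-homogeneously. If $D$ is positive, then $h+\delta_y\one_D$ is continuous. At each point it is locally touched from below by one of the convex functions $h$ and $F-y\cdot\nu$, so it is convex. If $D$ is negative, the same applies to $F-y\cdot\nu-\delta_y\one_D$. In both cases $\delta_y\one_D$ is a difference of support functions.

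Suppose that $D_1\ne D_2$ are free, and put $f_i=\delta_y\one_{D_i}$. By bilinearity and \eqref{spindle},
\[
\sigma(\delta_y,E)=\sigma_W-\sigma_K=\sigma_W|_{C_P\cup C_Q}.
\]
Hence $\beta(f_1,f_2)=0$ and $\beta(f_i,f_i)=\int_{D_i\cap(C_P\cup C_Q)}\delta_y\,d\sigma_W\ge0$.

Write each $f_i$ as a difference of two support functions, and let $h_2$ be the sum of these four functions and $F$. Choose $f=\alpha_1f_1+\alpha_2f_2\not\equiv0$ with $|\alpha_i|\le1$ and $\beta(f,h_2)=0$. Then $h_1=h_2+f$ is the support function of a body with interior points, and
\[
\beta(h_1,h_2)=\beta(h_2,h_2)\le\beta(h_1,h_1).
\]
So equality holds in \eqref{mink}, and the ratio of homothety is one. Thus $f$ is a nonzero linear function. It vanishes only on a great circle, so $\delta_y$ is linear on some open part of $C_Q$. This is impossible.
\end{proof}

From now on we translate so that $Q=0$, and we put $v=Q-P$. Consider the closed convex sets
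\[
U=\{y:\delta_y\ge0\text{ on }C_Q\},\qquad U'=\{y:\delta_y\ge0\text{ on }C_P\}.
\]

\begin{lemma}\label{lemneck}
$(i)$ If $y\in U\cap U'$, then $\delta_y\ge0$ on $\Sp^2$, that is, $K+y\subset W$.

$(ii)$ The map $\xi-\nabla h:B\to\R^3$ is an injective immersion with negative Gauss curvature, and its image does not meet $U\cup U'$.
\end{lemma}

\begin{proof}
$(i)$ The function $\delta_y$ is positive somewhere on $C_Q$. A negative nodal domain would be a second free one.

$(ii)$ Let $y=(\xi-\nabla h)(\nu_1)$ with $\nu_1\in B$. Then $\delta_y$ and $d\delta_y$ vanish at $\nu_1$. On $B$, the restrictions of $D^2F$ and $D^2h$ to the tangent plane of $\Sp^2$ are positive definite and have the same determinant. So $\delta_y$ solves a linear homogeneous elliptic equation in $B$. It is not identically zero there, since along $\partial C_Q$ the map $\nabla h$ is constant and $\xi$ is not.

By Lemma \ref{lemfree}, the set $\{\delta_y>0\}$ is connected and every negative nodal domain meets a cap. By (N), the order of vanishing at $\nu_1$ is $k=2$, and there are exactly two negative nodal domains, one for each cap. Both have $\nu_1$ on their boundary. In particular $y\notin U\cup U'$. Since $k=2$, the Hessian of $\delta_y$ at $\nu_1$ is nondegenerate and indefinite, so the map is an immersion with negative curvature.

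Suppose that $\nu_2\in B\setminus\{\nu_1\}$ has the same image $y$. Join $\nu_1$ to $\nu_2$ by an arc in each of the two negative domains. The resulting Jordan curve separates the two positive sectors at $\nu_1$. This is impossible, as $\{\delta_y>0\}$ is connected.
\end{proof}

\begin{proposition}\label{propemb}
The map $X$ is a proper embedding, and its image is a tube.
\end{proposition}

\begin{proof}
On $\Omega$ the map $2X=(\xi+\nabla h)(N)$ is an immersion, by convexity. On the next open strip $X$ is an immersion by Lemma \ref{lemneck}. On $\partial\Omega$ we have $2X_\theta=\xi_\theta$ and $2X_s=Z_s\ne0$. With $N_\theta=\tau-V_\theta e_3$ we find $Z_s\cdot N_\theta=0$ and $\xi_\theta\cdot N_\theta>0$. So $X$ is an immersion everywhere.

The image of $2X$ is the union of the pieces $\Gamma_j^\pm=2\Sigma^\pm+2jv$, $j\in\mathbb Z$. Each piece is parametrized injectively. For $\Gamma^-_j$ this is Lemma \ref{lemneck}. For $\Gamma_j^+$ it holds because this piece lies on the boundary of $E_j=E+2jv$, which has a unique normal at each point. It remains to show that the pieces are disjoint.

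On $C_Q$ we have $h=0$ and $v\cdot\nu\ge0$. On $C_P$ we have $h=-v\cdot\nu$ and $v\cdot\nu\le0$. Comparing support functions, we get
\[
E_j\subset U\quad(j\le0),\qquad E_j\subset U'\quad(j\ge1).
\]
By Lemma \ref{lemneck}$(ii)$, $\Gamma_0^-$ meets no $\Gamma_j^+$. The piece $\Gamma_j^-$ has negative curvature, so it lies in the convex hull of its boundary, and this boundary is contained in $E_j\cup E_{j+1}$. Hence $\Gamma_j^-\subset U$ for $j\le-1$, and these pieces do not meet $\Gamma_0^-$ either.

By periodicity, we are left with a possible point $y\in\Gamma_0^+\cap\Gamma_j^+$, $j\ge1$. Then $y\in U\cap U'$, so $K+y\subset W$. Write $y=\xi(\nu)+\nabla h(\nu)$ with $\nu\in\overline B$. We have $0\le\delta_y(\nu)=-2h(\nu)\le0$. So $\nu\in C_Q\cap\overline B$ and $y=\xi(\nu)$. Thus $\nu$ is the direction of $N_*=N(\theta,0)$ for some $\theta$, where we recall that now $s_1=0$. Since $\phi$ and $\phi_{ss}$ vanish for $s=0$,
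\[
Z(\theta,s)\cdot N_*=\phi(\theta,s)-s\,\phi_s(\theta,0)=O(|s|^3).
\]
On the other hand $\xi(\nu)+Z(\theta,s)\in W$ for $s_0<s<0$. The positive curvature of $\partial W$ then gives $Z\cdot N_*\le-c'|Z|^2\le-c's^2$ with $c'>0$. This is a contradiction, so $X$ is injective.

The function $X\cdot e_3=(s+\xi\cdot e_3)/2$ is proper, and it has no critical points because $N$ is never vertical. The sections are therefore Jordan curves, and \eqref{camc} holds by Proposition \ref{propred}.
\end{proof}

\section{Proofs of Theorems \ref{thmain} and \ref{thshape}}

To complete the list of tubes, we check that every admissible flux occurs. We use the variational method of Minkowski and Aleksandrov.

\begin{lemma}\label{lemexist}
Every nonzero interior point $\Phi$ of $\Pi W$ is the flux of a spindle.
\end{lemma}

\begin{proof}
The functional
\[
\mathcal E(K)=\int h_K\,d\sigma_W-h_K(\Phi)-h_K(-\Phi)
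\]
is continuous, translation invariant and homogeneous of degree one. For $x,x'\in K$ we have $h_K\ge x'\cdot\nu+((x-x')\cdot\nu)^+$, so $\int h_K\,d\sigma_W\ge h_{\Pi W}(x-x')$. As $\Phi\in\kappa\,\Pi W$ for some $\kappa<1$,
\[
\mathcal E(K)\ge(1-\kappa)\int h_K\,d\sigma_W\ge c''\operatorname{diam}K,\qquad c''>0 .
\]
By Blaschke's selection theorem, $\mathcal E$ has a minimizer among bodies of unit volume. Let $K$ be its dilate with $\mathcal E(K)=3|K|$. Then
\begin{equation}\label{minimal}
\mathcal E(K')\ge3|K|^{2/3}|K'|^{1/3}\qquad\text{for every convex body }K' .
\end{equation}
Let $P$ minimize and $Q$ maximize $x\cdot\Phi$ on $K$, and define $C_P,C_Q,B$ as before.

Take $\zeta\in C(\Sp^2)$, $p,q\in\R^3$ and a small $t>0$. By Aleksandrov's lemma \cite[Lemma 7.5.3]{S}, the body $\{x:x\cdot\nu\le h_K+t\zeta\text{ on }\Sp^2\}$ has volume $|K|+t\int\zeta\,d\sigma_K+o(t)$. Let $K_t$ be the convex hull of this body and the points $P+tp$, $Q+tq$. Then
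\begin{align*}
\mathcal E(K_t)\le{}&\int\max\{h_K+t\zeta,\ (P+tp)\cdot\nu,\ (Q+tq)\cdot\nu\}\,d\sigma_W\\
&-\Phi\cdot\big(Q-P+t(q-p)\big).
\end{align*}
We insert this in \eqref{minimal} and compare the terms of first order in $t$:
\begin{align*}
\int\zeta\,d\sigma_K\le{}&\int_B\zeta\,d\sigma_W+\int_{C_P}\max\{\zeta,p\cdot\nu\}\,d\sigma_W\\
&+\int_{C_Q}\max\{\zeta,q\cdot\nu\}\,d\sigma_W-\Phi\cdot(q-p).
\end{align*}
First let $p=q=0$. Nonnegative $\zeta$ give $\sigma_K\le\sigma_W$, and arbitrary $\zeta$ supported in $B$ give equality on $B$. The measure $\sigma_K$ vanishes on the interior of each cap, and also on its boundary since $\sigma_K\le\sigma_W$. So $\sigma_K=\sigma_W|_B$. Next let $p,q$ be arbitrary and $\zeta=-|p|-|q|$. Then
\[
0\le p\cdot\Big(\int_{C_P}\nu\,d\sigma_W+\Phi\Big)+q\cdot\Big(\int_{C_Q}\nu\,d\sigma_W-\Phi\Big),
\]
which gives the rest of \eqref{spindle}.
\end{proof}

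\begin{lemma}\label{lemsol}
If $\Phi$ is the flux of a spindle $K$, and $e_3=\Phi/|\Phi|$, then \eqref{eq} has a smooth noncylindrical solution with flux $\Phi$.
\end{lemma}

\begin{proof}
Let $s_0,s_1$ be the heights of $P,Q$, and let $\phi(\cdot,s)$ be the support function of the section of $K$ at height $s$. It is concave in $s$ and satisfies \eqref{legendre}. By Lemma \ref{lemunique}, the maximum in \eqref{legendre} is attained at $s_1$ for $r\le-C$ and at $s_0$ for $r\ge C$, with $C$ independent of $\theta$. So $|\phi_s|\le C$, and $\phi$ is Lipschitz on $\overline\Omega=\Sp^1\times[s_0,s_1]$.

For almost every $(\theta,r)$, the body $K$ has a single support point in the direction $n-re_3$. Its height $b(\theta,r)$ is the maximum point in \eqref{legendre}. Up to a null set, $s<b(\theta,r)$ if and only if $r<\phi_s(\theta,s)$.

Let $\zeta\in C_c^\infty(\Omega)$. The distribution $L\phi(\cdot,s)$ is the length measure of the section, and the tangential gradient of $x_3$ on $\partial K$ has length $1/|N|$. By the coarea formula, \eqref{spindle} and \eqref{measure},
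\begin{align*}
\int_\Omega\phi\,L\zeta&=\int_{\partial K}\zeta(\theta,x_3)\,\frac{d\mathcal H^2}{|N|}
=\int_{\Sp^1}\!\int_\R\zeta\big(\theta,b(\theta,r)\big)\,m(\theta,r)\,dr\,d\theta\\
&=\int_\Omega\zeta_s\,M(\theta,\phi_s).
\end{align*}
In the second step the caps contribute nothing, because there $b\in\{s_0,s_1\}$. In the third we wrote $\zeta(\theta,b)=\int_{s_0}^b\zeta_s\,ds$. Thus $\phi$ is a weak solution of \eqref{eq} in $\Omega$.

The traces $\phi(s_0)$ and $\phi(s_1)$ are first harmonics. Extend $\phi$ to $\Sp^1\times\R$ by repeated use of \eqref{odd}. The extension is a weak solution across each circle of reflection. To see this, subtract the trace, so that $\phi$ is odd and $M(\theta,\phi_s)$ is even. The even part of a test function then contributes zero by parity. The odd part vanishes on the circle, so it is admissible on each side.

A locally Lipschitz weak solution of \eqref{eq} is smooth, by difference quotients, the De Giorgi--Nash theorem and Schauder estimates \cite{GT}. Our solution is not cylindrical, as $K$ has interior points. Since $A(s_1)=0$ and $\overline{R_{s_1}}=C_Q$, its flux is $\Phi$ by \eqref{flux2}.
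\end{proof}

We can now assemble the two theorems.

\begin{proof}[Proof of Theorems \ref{thmain} and \ref{thshape}]
By Proposition \ref{propred}, a tube is given by a solution $\phi$ of \eqref{eq}.

If $\phi=(p+sw)\cdot n$, then $X$ is an embedding onto a translate of the cylinder with axis $v=w+e_3$. By \eqref{flux2} its flux is
\[
\Phi_v=\int_{\{v\cdot\nu>0\}}\nu\,d\sigma_W=\nabla h_{\Pi W}(v).
\]
Every cylinder is a tube, and the points $\Phi_v$, $v\ne0$, fill $\partial\Pi W$. If $\Phi_v=\Phi_{v'}$, the scalar product with $v$ shows that the two hemispheres coincide. As $\Phi_{-v}=-\Phi_v$, a cylinder is determined up to a translation by $\pm\Phi$.

If $\phi$ is not cylindrical, Propositions \ref{propspindle} and \ref{propemb} show that the tube is embedded, periodic and of the form stated in Theorem \ref{thshape}. By Lemma \ref{lemunique}, its flux is interior to $\Pi W$ and determines $K$ up to a translation. The tips are the extreme points of $K$ in the directions $\pm\Phi$. Changing the sign of $\Phi$ exchanges them and leaves the surface unchanged. Since the flux is invariant under translations, this proves $(i)$ and $(ii)$.

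Lemmas \ref{lemexist} and \ref{lemsol}, with Proposition \ref{propemb}, show that every nonzero interior point of $\Pi W$ is the flux of a tube. This completes $(iii)$.

Finally, the Gauss image $\overline B$ omits $\pm\Phi/|\Phi|$ by Lemma \ref{lemunique}, and $X\cdot\Phi$ is proper because $\Phi\cdot(Q-P)>0$. This gives the last assertion of Theorem \ref{thshape}.
\end{proof}

\section{Ends and periodic surfaces}

For a single end, conservation of the flux forces all limits at infinity to have the same shape.

\begin{proof}[Proof of Corollary \ref{corend}]
Define $\theta,V,Z,s$ as in Proposition \ref{propred}. For $c>\max_{\partial\Sigma}s$, the set $\{s>c\}$ is connected as before. So is $\{s<c\}$, since each of its components meets $\partial\Sigma$. The same proof then gives a solution $\phi$ of \eqref{eq} on a half-cylinder, with flux $\pm\Phi$.

By hypothesis $V$ is bounded. It solves the uniformly elliptic equation $LV+(mV_s)_s=0$. By the De Giorgi--Nash and Schauder estimates, all derivatives of $V$ are bounded for large $s$, and so are those of $L\phi=-mV_s$. Let $p_k$ have coordinates $(\theta_k,s_k)$, and put
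\[
\phi_k(\theta,s)=\phi(\theta,s+s_k)-Z(p_k)\cdot n(\theta).
\]
Both $\phi_k$ and $\partial_\theta\phi_k$ vanish at $(\theta_k,0)$. Hence the $\phi_k$ are locally bounded together with all their derivatives. A subsequence converges smoothly to a solution of \eqref{eq} on $\Sp^1\times\R$ with the same flux. The limit defines a tube, either because it is cylindrical or by Proposition \ref{propemb}. Theorem \ref{thmain} now gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corper}]
$(i)$ Let $\pm e$ be omitted. Then $e\cdot v\ne0$, for otherwise $X\cdot e$ would attain a maximum. So $X\cdot e$ is proper and has no critical points. As $\Sigma$ is connected and embedded, the sections are Jordan curves.

$(ii)$ The surface bounds a closed region $\mathcal R$ that lies in a solid cylinder and is invariant under $v$. Let $n_1,n_2$ be the normals of the two mirror planes. Equation \eqref{camc} is invariant under reflection in any plane orthogonal to $n_i$, so Alexandrov's reflection argument \cite{A} applies to the compact surface $\Sigma/\mathbb Zv$. It yields a plane $\pi_i\perp n_i$ with two properties. Each line parallel to $n_i$ that meets $\mathcal R$ does so in a segment, possibly a point, centred on $\pi_i$. Moreover $\nu\cdot n_i\ne0$ on $\Sigma\setminus\pi_i$.

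Hence $\nu$ can be parallel to $v$ only on the line $l=\pi_1\cap\pi_2$. The orthogonal projections onto $\pi_1$ and $\pi_2$ map $\mathcal R$ into itself and preserve $x\cdot v$. Applied alternately to any point, they converge to a point of $l$. Since $\Sigma$ is connected and periodic, $x\cdot v$ takes every real value on $\mathcal R$. So $l\subset\mathcal R$, and $l$ cannot cross $\Sigma$ transversally. The Gauss map therefore omits $\pm v/|v|$, and $(i)$ applies.
\end{proof}

\end{document}
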